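# The measurement cost of identifying open quantum systems from observable time traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Sarovar identify Lindblad parameters by building a linear realization of a measured time trace. We give a version of their algorithm with a finite-shot guarantee, and prove that it is optimal up to polynomial factors for three classes of systems. The number of shots is the fourth power of an explicit product over the modes of the trace. For a uniform chain of $n$ qubits with hopping $J$ and damping $\gamma$, probed at one end, it grows as $e^{4\kappa n}$. We find $\kappa$ exactly, and $\kappa\simeq\sqrt{\gamma/J}$ for weak damping. When the hidden sites are lossy resonators, no control of the probe can lower this exponent.

## I. Introduction

Many quantum devices can be prepared and read out only through a small probe. Zhang and Sarovar [1] gave a general method for identifying a Markovian open system in this situation. They apply the eigensystem realization algorithm (ERA) [2] to a time trace, match the resulting transfer function to that of the model, and solve the polynomial equations that follow. They left three problems open. There was no condition on the sampling period. The resolvent of the model had to be computed symbolically. Finally, the estimates were much more sensitive to noise than for closed systems, for reasons that were not established.

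In this paper we give a sampling rule and an error bound for any trace with simple decaying modes. For the spin chains of Ref. [1], of any length, we replace the symbolic step by a recursion and prove that it is stable. We then prove matching lower bounds, so the sensitivity to noise belongs to the problem itself. For the uniform chain, estimating all parameters to a small error $\varepsilon$ takes

$$
M=\varepsilon^{-2}e^{4\kappa n}\,(nJ/\gamma)^{O(1)},\qquad 
\kappa=\operatorname{arccosh}\frac{\gamma+\sqrt{4J^2+\gamma^2}}{2J} \tag{1}
$$

shots. An excitation travels about $J/\gamma$ sites before it decays, yet the cost becomes exponential on the much shorter scale $\sqrt{J/\gamma}$. If the damping is known, a two-sided form of ERA attains a smaller exponent, which is again optimal.

The closest physical precedent is the work of Burgarth, Maruyama and Nori [3]. They reconstructed closed chains from one end, noted that Fourier analysis needs a time of order $n^2$ to resolve the band edge, and asked what survives under dissipation. Their argument suggests the scale $\sqrt{J/\gamma}$. It does not bound other estimators or give the cost once the lines overlap. Later work treated dissipative networks [4] and identifiability [5–8]. Recent single-probe algorithms with rigorous guarantees concern closed systems [9,10], while near-optimal Lindbladian learners use access to every qubit [11,12].

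In classical identification, asymptotic variances of pole estimates have been expressed through orthonormal rational bases [13]. Superpolynomial and exponential lower bounds are known in terms of a region containing the poles [14,15]. For undamped signals, subspace methods have error bounds in terms of the smallest Vandermonde singular value [16]. Our bounds match system by system, and they apply to the physical parameters. To our knowledge, the optimal exponent was not previously known for any open chain with a single probe.

Section II sets up the problem and Sec. III gives the algorithm. Section IV evaluates the cost for dissipative chains. Section V proves the upper and lower bounds, and Sec. VI discusses their scope. The appendices prove three lemmas.

## II. Problem formulation

Let an $N$-level system obey a Lindblad equation with traceless Hamiltonian $H$ and Kossakowski matrix $G\ge0$. Its coherence vector obeys $\dot{\mathbf x}=\mathbf A\mathbf x+\mathbf b$. The map $(H,G)\mapsto(\mathbf A,\mathbf b)$ is a linear bijection from Hermitian pairs onto real pairs [17].

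One *shot* prepares a fixed state, waits a time $t$, and measures an observable with outcomes $\pm1$. We consider mean values of the form

$$
y(t)=y_\infty+f(t),\qquad f(t)=\sum_{j=1}^K w_je^{\lambda_jt}. \tag{2}
$$

The constant $y_\infty$ can be measured at one late time, so we regard $f$ as the data. We choose the unit of time so that $|\lambda_j|\le1$. We assume that $K$ is known, together with a number $R$ such that

$$
2\le K\le R,\quad -\mathrm{Re}\,\lambda_j\ge\frac1R,\quad |\lambda_i-\lambda_j|\ge\frac1R\ \ (i\ne j),\quad \frac1R\le|w_j|\le R. \tag{3}
$$

The linewidths may be far larger than the line spacings.

We write $X\lesssim Y$ if $X\le R^cY$ for an absolute constant $c$, and $X\approx Y$ if this holds in both directions. The symbol $O_R(Y)$ denotes a quantity of norm $\lesssim Y$. *Small* means at most $R^{-c}$ for a sufficiently large absolute $c$.

Our main model is the chain

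$$
H=\sum_{k=1}^n\omega_k\sigma_+^k\sigma_-^k+\sum_{k=1}^{n-1}\delta_k(\sigma_+^k\sigma_-^{k+1}+\mathrm{h.c.}), \tag{4}
$$

with jump operators $\sqrt{2g_k}\,\sigma_-^k$ and $\sqrt{d_k/2}\,\sigma_z^k$. Put $\gamma_k=g_k+d_k$. Spin 1 starts in $(|0\rangle+|1\rangle)/\sqrt2$ and the others in the ground state $|0\rangle$. A shot measures $\sigma_x^1$ or $\sigma_y^1$. The coherences between the vacuum and the one-excitation states obey a closed equation, which gives

$$
f(t)=\langle\sigma_x^1\rangle-i\langle\sigma_y^1\rangle=e_1^Te^{At}e_1,\qquad A_{kk}=-\gamma_k-i\omega_k,\quad A_{k,k+1}=A_{k+1,k}=-i\delta_k. \tag{5}
$$

The other entries of $A$ vanish, and $K=n$. The trace does not depend on the signs of the $\delta_k$, so we take them positive. Since $A$ is symmetric with simple spectrum, $A=S\,\mathrm{diag}(\lambda)S^T$ with $S^TS=I$, and $w_j=S_{1j}^2$. For chains we also assume

$$
\|A\|\le1,\qquad \gamma_k\ge1/R,\qquad \delta_k\ge1/R,\qquad \|S\|\le R. \tag{6}
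$$

A chain is *resonant* if all $\omega_k$ are equal. We then work in the frame where they vanish, and $f$ is real.

We study three problems, with errors measured in the maximum norm.

- **(a)** For an unknown Lindbladian, estimate the modes $\lambda_j$, up to ordering.
- **(b)** For a chain, estimate all $3n-1$ parameters $\omega_k,\delta_k,\gamma_k$.
- **(c)** For a chain with known uniform damping $\gamma_k=\gamma$, estimate all $\omega_k,\delta_k$.

In (c) we have $\lambda_j=-\gamma-iE_j$ with $E_j$ real, and $w_j>0$. The costs are governed by the *overlap factors*

$$
\Lambda=\max_j\prod_{i\ne j}\left|\frac{\lambda_j+\bar\lambda_i}{\lambda_j-\lambda_i}\right|,\qquad 
\Lambda_0=\max_j\prod_{i\ne j}\coth\frac{\pi|E_j-E_i|}{4\gamma}. \tag{7}
$$

The first is the reciprocal of Carleson's separation constant [18], and the second is its analogue for a strip. We write $\Lambda_*=\Lambda$ in (a) and (b), and $\Lambda_*=\Lambda_0$ in (c). Each factor in (7) lies in $[1,2R]$, so $0\le\log\Lambda_*\lesssim1$.

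## III. Identification algorithm

### A. Realization algorithm

Take

$$
\Delta t=1/(12K),\qquad L=\lceil R^c\rceil, \tag{8}
$$

with $c$ the absolute constant fixed in Appendix A. Divide the shots equally among the times $l\Delta t$, $0\le l<2L$. Hats denote quantities formed from the measured averages.

**Step 1.** In problems (a) and (b), form the Hankel matrices

$$
\mathsf H_k(l,m)=f((l+m+k)\Delta t),\qquad 0\le l,m<L,\quad k=0,1.
$$

In problem (c), put $\phi(t)=e^{\gamma t}f(t)$ and $\phi(-t)=\overline{\phi(t)}$ for $t\geq 0$. Use instead

$$
\mathsf H_k(l,m)=e^{-\gamma(|l|+|m|)\Delta t}\,\phi((l+m+k)\Delta t),\qquad |l|,|m|<L.
$$

Without noise, both satisfy

$$
\mathsf H_k=VWZ^kV^T,\qquad W=\mathrm{diag}(w_j),\quad Z=\mathrm{diag}(z_j). \tag{9}
$$

In (a) and (b), $z_j=e^{\lambda_j\Delta t}$ and $V_{lj}=z_j^l$. In (c), $z_j=e^{-iE_j\Delta t}$ and $V_{lj}=e^{-\gamma|l|\Delta t}z_j^l$.

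**Step 2.** Compute the singular value decomposition of $\hat{\mathsf H}_0$. Keep the part $P\Sigma Q^\dagger$ belonging to the $K$ largest singular values.

**Step 3.** With $e$ the unit vector of index $l=0$, form

$$
\hat A_d=\Sigma^{-1}P^\dagger\hat{\mathsf H}_1Q,\qquad \hat x=\Sigma^{-1}P^\dagger\hat{\mathsf H}_0e,\qquad \hat c=e^T\hat{\mathsf H}_0Q. \tag{10}
$$

In (a) and (b) this is the ERA realization, up to a similarity.

### B. Estimation algorithm

**Step 4.** Let $\hat z_j$ and $\hat w_j$ be the poles and residues of $\hat c(z-\hat A_d)^{-1}\hat x$. Set $\hat\lambda_j=(\log\hat z_j)/\Delta t$, and subtract $\gamma$ in problem (c). The principal logarithm is the correct branch because $|\lambda_j|\Delta t<\pi$. This completes problem (a).

**Step 5.** For a chain, apply the Stieltjes–Lanczos recursion [19], used for closed chains in Ref. [3]. Define $\langle p\rangle=\sum_jw_jp(\lambda_j)$, start from $p_0=1$ and $\beta_0p_{-1}=0$, and compute

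$$
\alpha_k=\frac{\langle sp_{k-1}^2\rangle}{\langle p_{k-1}^2\rangle},\qquad p_k(s)=(s-\alpha_k)p_{k-1}(s)-\beta_{k-1}p_{k-2}(s),\qquad \beta_k=\frac{\langle p_k^2\rangle}{\langle p_{k-1}^2\rangle}. \tag{11}
$$

Let $A$ be any complex symmetric tridiagonal matrix with these modes and weights, and with nonzero off-diagonal entries. Then $\langle pq\rangle=(p(A)e_1)^Tq(A)e_1$. Induction gives

$$
p_k(A)e_1=A_{12}\cdots A_{k,k+1}\,e_{k+1},\qquad \alpha_k=A_{kk},\qquad \beta_k=A_{k,k+1}^2. \tag{12}
$$

We therefore run (11) on the estimated data and output

$$
\hat\gamma_k=-\mathrm{Re}\,\hat\alpha_k,\qquad \hat\omega_k=-\mathrm{Im}\,\hat\alpha_k,\qquad \hat\delta_k=|\hat\beta_k|^{1/2}.
$$

This step takes $O(n^2)$ arithmetic operations and has a unique output. Rescaling the weights does not affect it.

## IV. Dissipative spin chains

### A. Uniform chain

Let $\omega_k=0$, $\delta_k=J$ and $0<\gamma_k=\gamma\le J$, in units where $J=1/3$. With $\varphi_j=j\pi/(n+1)$,

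$$
E_j=2J\cos\varphi_j,\qquad w_j=\frac{2\sin^2\varphi_j}{n+1}.
$$

The matrix $S$ is real orthogonal, so (3) and (6) hold with $R=(nJ/\gamma)^{O(1)}$.

**Proposition.** *With $\kappa$ as in (1),*

$$
\log\Lambda=\kappa n+O(\log R),\qquad \log\Lambda_0=\kappa_0n+O(\log R),
$$

*where*

$$
\kappa_0=\frac1\pi\int_0^\pi\log\coth\frac{\pi J(1-\cos\varphi)}{2\gamma}\,d\varphi. \tag{13}
$$

*Proof.* Write $z=J(\xi+\xi^{-1})$ with $|\xi|\ge1$, and put

$$
g(z)=\log|\xi|=\operatorname{arccosh}\frac{|z-2J|+|z+2J|}{4J}.
$$

The function $g(x+iy)$ is even in $x$ and nondecreasing in $|x|$. Concavity of arccosh gives $|g(z)-g(z')|\le\sqrt{|z-z'|/J}$. Since $2J-E_1\le J\pi^2/(n+1)^2$, shifting the argument by $2J-E_1$ changes $ng$ by at most $\pi$.

The $E_j$ are the zeros of the Chebyshev polynomial

$$
\chi(z)=\sum_{m=0}^n\xi^{n-2m}=\xi^n\,\frac{1-\xi^{-2n-2}}{1-\xi^{-2}}.
$$

Hence $(1-e^{-2g})/2\le|\chi|e^{-ng}\le n+1$. For $|\mathrm{Im}\,z|\ge\gamma$ we have $\sinh g\ge\gamma/2J$, so $\log|\chi|=ng+O(\log R)$ uniformly there. Also $|\chi'(E_j)|=(n+1)/(2J\sin^2\varphi_j)\approx1$.

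The $j$th product in $\Lambda$ equals $|\chi(E_j+2i\gamma)|/(2\gamma|\chi'(E_j)|)$. Maximizing over $j$ gives $\log\Lambda=ng(2J+2i\gamma)+O(\log R)$, and $g(2J+2i\gamma)=\kappa$.

For $\Lambda_0$, let $\mathcal B(z)=\prod_i\tanh[\pi(z-E_i)/4\gamma]$. It has the same zeros as $\chi$ in the strip $|\mathrm{Im}\,z|\le\gamma$, and modulus one on the boundary. Thus $\log|\chi/\mathcal B|$ is harmonic in the strip and grows only logarithmically. The $j$th product in $\Lambda_0$ is $\Lambda_{0,j}=\pi/(4\gamma|\mathcal B'(E_j)|)$. Poisson's formula for the strip, evaluated at $E_j$, gives

$$
\log\Lambda_{0,j}=n\bar g(E_j)+O(\log R),\qquad \bar g(x)=\int_{-\infty}^\infty\frac{g(x+\gamma y+i\gamma)}{2\cosh(\pi y/2)}\,dy.
$$

The kernel is an even unimodal probability density, so $\bar g$ inherits the symmetry, monotonicity and continuity bound of $g$. Therefore both $\log\Lambda_0$ and $\log\Lambda_{0,1}$ equal $n\bar g(2J)+O(\log R)$.

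Finally, $1-\cos\varphi_{i-1}\le\cos\varphi_1-\cos\varphi_i\le1-\cos\varphi_i$. So $n^{-1}\log\Lambda_{0,1}$ lies between two Riemann sums of the monotone integrand in (13). Letting $n\to\infty$ identifies $\bar g(2J)$ with $\kappa_0$. ∎

The same limit expresses $\kappa$ as (13) with each $\coth(\pi x/4\gamma)$ replaced by the larger number $\sqrt{1+4\gamma^2/x^2}$. Hence $\kappa_0<\kappa$. For weak damping, rescale $\varphi$ in (13) and use $\log\coth x=2\sum_{m\text{ odd}}e^{-2mx}/m$. As $\gamma/J\to0$,

$$
\kappa\sim\sqrt{\gamma/J},\qquad \kappa_0\sim\frac{\sqrt2}{\pi}\,(1-2^{-3/2})\,\zeta(3/2)\sqrt{\gamma/J}\simeq0.76\sqrt{\gamma/J}. \tag{14}
$$

### B. Other spectra

The square root comes from the crowding of levels at the band edge, and it can be removed by design. Keep $\omega_k=0$ and $\gamma_k=\gamma$, and taper the couplings as

$$
\delta_k=\frac{2Jk}{n}\sqrt{\frac{n^2-k^2}{4k^2-1}}.
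$$

These are the recurrence coefficients of the discrete Chebyshev polynomials [19]. The weights are $1/n$ and the levels have equal spacing $4J/n$. The product formula for $\sinh$ gives

$$
\Lambda\le\prod_{m\ge1}\left[1+\left(\frac{\gamma n}{2Jm}\right)^2\right]\le e^{\pi\gamma n/2J}. \tag{15}
$$

No spectrum does better than an exponent linear in $\gamma$. Suppose $K$ modes have $|\lambda_j|\le1$ and $-\mathrm{Re}\,\lambda_j\ge\gamma$. Cover this region by squares of side $t=2^m\gamma\le1$ with $-\mathrm{Re}\,\lambda\in[t,2t]$. At most $6/\gamma$ squares are needed. Two modes in one square contribute a squared factor

$$
1+\frac{4\,\mathrm{Re}\,\lambda_i\,\mathrm{Re}\,\lambda_j}{|\lambda_i-\lambda_j|^2}\ge3
$$

to (7). By the pigeonhole principle,

$$
\Lambda^2\ge3^{K\gamma/6-1}. \tag{16}
$$

## V. Noisy measurements

We use two lemmas, proved in Appendices A and B. Norms of functions are taken in $L^2(0,\infty)$ unless marked otherwise.

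**Lemma 1.** *(i) The matrix in (9) has $\sigma_{\min}(V)\gtrsim1/\Lambda_*$.*

*(ii) There is a unit vector $a$ such that $u(t)=\sum_ja_je^{\lambda_jt}$ satisfies $u(0)=0$ and $\|u\|+\|\dot u\|\lesssim1/\Lambda_*$. In (a) and (b), $u$ can be taken real if $f$ is real. In (c), $a$ can be taken real.*

**Lemma 2.** *Let $\Psi$ map a complex symmetric tridiagonal matrix to its modes and weights, and let $A$ satisfy (3) and (6). Then $\Psi$ is holomorphic, with derivative $\lesssim1$, on a ball of radius $\gtrsim1$ about $A$. Within the plane $\sum_jw_j=1$, it has a holomorphic inverse, with derivative $\lesssim1$, on a ball of radius $\gtrsim1$ about $\Psi(A)$.*

### A. Accuracy of the algorithm

**Theorem 1.** *For small $\varepsilon$ and $0<p\le1/2$, the algorithm solves each of problems (a)–(c) to accuracy $\varepsilon$, with probability at least $1-p$, from*

$$
M\lesssim\Lambda_*^4\,\varepsilon^{-2}\log(1/p)
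$$

*shots.*

*Proof.* Suppose every sample of $f$ has error at most $\eta$, where $\nu=\Lambda_*^2\eta$ is small. The entries of $\Delta_k=\hat{\mathsf H}_k-\mathsf H_k$ are at most $2\eta$. In (c) this follows from $|l+m+k|\le|l|+|m|+1$. Thus $\|\Delta_k\|\lesssim\eta$.

By Lemma 1, the $K$th singular value of $\mathsf H_0$ satisfies $\sigma_K\gtrsim\Lambda_*^{-2}$. Since $\mathsf H_0$ has rank $K$,

$$
\|(I-PP^\dagger)\mathsf H_0\|\le2\|\Delta_0\|\le\sigma_K/2.
$$

Every unit vector $v$ in the range of $V$ equals $\mathsf H_0v'$ with $\|v'\|\le1/\sigma_K$. Hence $\|P^\dagger v\|\ge1/2$, and $X=P^\dagger V$ has $\|X^{-1}\|\lesssim\Lambda_*$. Transposing gives the same bound for $Y=V^TQ$.

Row $0$ of $V$ is $\mathbf 1^T=(1,\dots,1)$. Equation (9) therefore gives

$$
\begin{aligned}
P^\dagger\hat{\mathsf H}_kQ&=X\,[WZ^k+O_R(\nu)]\,Y,\\
P^\dagger\hat{\mathsf H}_0e&=X\,[W\mathbf 1+O_R(\nu)],\\
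e^T\hat{\mathsf H}_0Q&=[\mathbf 1^TW+O_R(\nu)]\,Y.
\end{aligned}
$$

Because $\Sigma=P^\dagger\hat{\mathsf H}_0Q$, the factor $X$ cancels in (10), and

$$
Y\hat A_dY^{-1}=Z+O_R(\nu),\qquad Y\hat x=\mathbf 1+O_R(\nu),\qquad \hat cY^{-1}=\mathbf 1^TW+O_R(\nu).
$$

The matrix $Z$ is diagonal with gaps $\gtrsim1$. Integrating the resolvent around each $z_j$ shows that its eigenvalues and spectral projectors move by $O_R(\nu)$. So Step 4 returns the modes and weights with error $\lesssim\nu$. For a chain, normalize the weights and apply Lemma 2 and (12). Step 5 then also has error $\lesssim\nu$.

Choose $\eta=R^{-c}\varepsilon\Lambda_*^{-2}$ with $c$ large. By Hoeffding's inequality, $O(\eta^{-2}\log(L/p))$ shots per time and observable achieve this accuracy at all sample times with probability at least $1-p$. ∎

### B. Lower bound for time traces

**Theorem 2.** *Consider any of the following systems:*

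- *(a) a Lindbladian with $G>0$ whose trace contains all $K=N^2-1$ modes and obeys $1-y(t)^2\ge\min(t,1)/R$;*
- *(b) a resonant chain;*
- *(c) a chain with uniform damping.*

*Let $\varepsilon$ be small, and in (a) also below a threshold depending on the Lindbladian. There is a second system, which is respectively a Lindbladian with $G>0$, a resonant chain, or a chain with the same damping, with the following properties. Its unknowns differ from those of the first by more than $2\varepsilon$, and by $\lesssim\varepsilon$. Distinguishing the two with success probability $2/3$ requires*

$$
M\gtrsim\Lambda_*^4\,\varepsilon^{-2}
$$

*shots, even if times and observables are chosen adaptively.*

An estimator with accuracy $\varepsilon$ would distinguish the pair, so it obeys the same bound. The idea is to perturb the generator along the superposition of modes that the probe sees least. This superposition must be both excited and detected, so the signal changes by only $\Lambda_*^{-2}$ times the perturbation.

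*Proof.* Take $a$ and $u$ from Lemma 1. Put $\mu=1$ in (a) and (b), and $\mu=-i$ in (c). Let $r_j=\sqrt{w_j}$ and $q_j=a_j/r_j$. For small $\tau\ge0$, define a trace $f_\tau$ through its Laplace transform

$$
F_\tau(s)=r^T\big(s-\mathrm{diag}(\lambda)-\mu\tau qq^T\big)^{-1}r=F_0(s)+\frac{\mu\tau U(s)^2}{1-\mu\tau D(s)}. \tag{17}
$$

Here $f_0=f$, and the second equality is the Sherman–Morrison formula, with

$$
U(s)=\sum_j\frac{a_j}{s-\lambda_j},\qquad D(s)=\sum_j\frac{a_j^2}{w_j(s-\lambda_j)}.
$$

Perturbation theory for a diagonal matrix with gaps $\ge1/R$ gives

$$
\lambda_j(\tau)=\lambda_j+\mu\tau a_j^2/w_j+O_R(\tau^2).
$$

Thus $\max_j|\lambda_j(\tau)-\lambda_j|\approx\tau$. The modes and weights have $\tau$-derivatives $\lesssim1$, and the sum of the weights is constant.

We first check that $f_\tau$ is the trace of an allowed system.

In (a), write $f=\mathbf c\,e^{\mathbf At}\mathbf v$, where $\mathbf v=\mathbf x(0)-\mathbf x_\infty$. All modes appear and $u$ is real. Hence there are real vectors $\mathbf p,\mathbf q$ with $\mathbf c\,e^{\mathbf At}\mathbf p=\mathbf q^Te^{\mathbf At}\mathbf v=u(t)$. The spectral projectors have rank one, so $\mathbf q^T(s-\mathbf A)^{-1}\mathbf p=D(s)$. The pair $\mathbf A_\tau=\mathbf A+\tau\mathbf p\mathbf q^T$, $\mathbf b_\tau=-\mathbf A_\tau\mathbf x_\infty$ therefore produces $y_\infty+f_\tau$. Its Kossakowski matrix remains positive for sufficiently small $\tau$.

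In (b) and (c), Lemma 2 gives a tridiagonal matrix $A_\tau$ with trace $f_\tau$, such that $\|A_\tau-A\|\approx\tau$ and $\|\partial_\tau A_\tau\|\lesssim1$.

In (b), $U$ and $D$ have real coefficients. All moments $\langle s^m\rangle$ are then real, and so are $\alpha_k$ and $\beta_k$. They remain negative by (6). Hence $A_\tau$ describes a resonant chain with positive damping.

In (c), the matrix $\mathrm{diag}(E)+\tau qq^T$ is real symmetric and $r$ is real. The new modes have real part $-\gamma$ and positive weights. Recursion (11) gives $\mathrm{Re}\,\alpha_k=-\gamma$ and $\beta_k<0$, as required.

Next we bound the change in the signal. On the imaginary axis $|\tau D|\le1/2$, so

$$
|F_\tau-F_0|\le2\tau|U|^2,\qquad |\partial_\tau F_\tau|\le4|U|^2. \tag{18}
$$

Since $u(0)=0$, the transforms of $u$ and $\dot u$ are $U$ and $sU$. Fourier inversion, Cauchy–Schwarz and Plancherel's theorem give

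$$
|f_\tau-f|\le2\tau\|u\|^2,\qquad |\dot f_\tau-\dot f|\le2\tau\|u\|\,\|\dot u\|.
$$

As $f_\tau(0)=f(0)$, we obtain

$$
|f_\tau(t)-f(t)|\lesssim\tau\Lambda_*^{-2}\min(t,1). \tag{19}
$$

The relative entropy between shots with means $y'$ and $y$ is at most $(y'-y)^2/(1-y^2)$. For chains $|f(t)|\le e^{-t/R}$, so $1-y^2\gtrsim\min(t,1)$ in all three cases. Every shot thus contributes $\lesssim\tau^2\Lambda_*^{-4}$, whatever its setting.

The chain rule bounds the total relative entropy by $O_R(M\tau^2\Lambda_*^{-4})$, including for adaptive choices. By Pinsker's inequality, success probability $2/3$ requires at least $2/9$. Taking $\tau=R^c\varepsilon$, with $c$ large enough to separate the unknowns by more than $2\varepsilon$, finishes the proof. ∎

The Proposition and Theorems 1 and 2 give the result announced in the Introduction.

**Corollary.** *At the uniform chain with $0<\gamma\le J$, for small $\varepsilon$ and success probability $2/3$, the optimal number of shots is given by (1) when the damping is unknown. When the damping is known, it is given by (1) with $\kappa_0$ in place of $\kappa$.*

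At inverse-polynomial accuracy, the cost is therefore polynomial in $n$ exactly when

$$
\gamma=O(J\log^2n/n^2).
$$

To cover $\gamma<J/n^2$, including the closed chain, multiply the data by $e^{-Jt/n^2}$. This adds $J/n^2$ to every $\gamma_k$ without increasing the errors, and Theorem 1 then applies with $R=n^{O(1)}$.

### C. Controlled probes

One might hope to do better by controlling the probe. Replace spins $2,\dots,n$ by harmonic oscillators and set $d_k=0$. This describes a relaxing qubit attached to an array of lossy resonators, and its trace is still (5).

A *protocol* starts with the resonators in vacuum. At finitely many preassigned times it applies arbitrary channels to the probe and a finite-dimensional ancilla, or resets the resonators to vacuum. At time $T$ it measures the probe and ancilla. Intermediate measurements, feedback and error correction are all included.

Let $B$ be the block of $A$ on sites $2,\dots,n$, with those site labels retained. Define the memory kernel $C(t)=A_{12}^2(e^{Bt})_{22}$.

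**Lemma 3.** *Let $B$ depend smoothly on $\tau$, with $A_{11}$ and $A_{12}$ fixed, and put $h=\partial_\tau C$. The probability $p$ of any event in any protocol satisfies*

$$
|\partial_\tau p|\le\|h\|_{L^1}\sqrt{T/2\gamma_1}.
$$

The proof is in Appendix C. It is known that a Gaussian bath acts only through its correlation function [20], and that Markovian noise can restrict Fisher information to linear growth in time [21]. Here we need a bound in terms of $h$, which is exponentially smaller than the change in the generator.

**Theorem 3.** *For the resonator array, any protocol that distinguishes the pair in Theorem 2(b) or 2(c) with success probability $2/3$ has*

$$
T\gtrsim\Lambda_*^4\,\varepsilon^{-2}.
$$

*Proof.* Since $u(0)=0$, we have $F_\tau-F_0=O(s^{-4})$ at infinity. The moments $\langle s\rangle$ and $\langle s^2\rangle$ are thus constant along the path, and so are $A_{11}$ and $A_{12}$.

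The Schur complement formula gives $1/F_\tau=s-A_{11}-\tilde C_\tau(s)$, where the tilde denotes the Laplace transform. Hence $\tilde h=\partial_\tau F_\tau/F_\tau^2$. Since $\|e^{B_\tau t}\|\le e^{-t/2R}$, we have $|1/F_\tau|\lesssim1+|s|$ on the imaginary axis. By (18),

$$
\sup_t|h(t)|\lesssim\|u\|^2+\|\dot u\|^2\lesssim\Lambda_*^{-2}.
$$

Duhamel's formula also gives $|h(t)|\lesssim te^{-t/2R}$. Use the first bound for $t\le R^c$ and the second beyond. Because $\log\Lambda_*\lesssim1$, a large enough $c$ yields $\|h\|_{L^1}\lesssim\Lambda_*^{-2}$.

Integrating Lemma 3 along the path shows that every probability changes by $\lesssim\tau\Lambda_*^{-2}\sqrt T$. A successful test needs a change of $1/3$, and $\tau\approx\varepsilon$. ∎

Each shot of our algorithm lasts a time $\lesssim1$. The uncontrolled time trace therefore attains this bound up to a polynomial factor.

## VI. Discussion

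We have traced the noise sensitivity of realization-based identification to one quantity, the overlap factor of the modes. It equals one without damping and grows exponentially with the number of lines inside a linewidth. Calibrating the damping beforehand lowers the exponent of the uniform chain by about a quarter at weak damping, by (14). Tapering the couplings changes the length scale from $\sqrt{J/\gamma}$ to $J/\gamma$, by (15).

The bounds also limit the method for general many-body systems. If a trace contains all $4^n-1$ modes of $n$ qubits, with $R=2^{O(n)}$ and relative damping at least $n^{-O(1)}$, then (16) makes the cost in Theorem 2(a) doubly exponential in $n$. Prior knowledge of the structure is essential in that regime.

Several questions remain. We have not optimized the polynomial factors, so the results concern scaling and do not predict the errors in a two-qubit experiment. For detuned chains with unknown local damping, we have not matched the upper bound. For the spin chain, Theorem 2 covers the traces of $\sigma_x^1$ and $\sigma_y^1$. Under pure relaxation, Theorem 3 also covers protocols that never create more than one excitation, since spins and resonators then behave identically. It is open whether population measurements under dephasing, or scattering between several spin excitations, can beat the square-root law.

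## Appendix A: Sums of damped exponentials

We prove Lemma 1. Let $u=\sum_ja_je^{\lambda_jt}$.

*Derivative bound.* We first need an $L^2$ inequality of Newman type [22]. Let $\mathcal D=d/dt$ act on the span of the exponentials. Integration by parts gives $\langle u,(\mathcal D+\mathcal D^\dagger)u\rangle=-|u(0)|^2$. Thus $-(\mathcal D+\mathcal D^\dagger)$ is positive semidefinite, with trace $-2\sum_j\mathrm{Re}\,\lambda_j\le2K$.

In an orthonormal basis that makes $\mathcal D$ triangular, its strictly triangular part equals that of $\mathcal D+\mathcal D^\dagger$. This part has Frobenius norm at most $2K$. Therefore

$$
|u(0)|^2\le2K\|u\|^2,\qquad \|\dot u\|\le3K\|u\|. \tag{A1}
$$

*Gram matrices.* We have $\|u\|^2=a^\dagger\Gamma a$ with $\Gamma_{ij}=-1/(\bar\lambda_i+\lambda_j)$. Cauchy's determinant formula gives

$$
(\Gamma^{-1})_{jj}=2|\mathrm{Re}\,\lambda_j|\prod_{i\ne j}\left|\frac{\lambda_j+\bar\lambda_i}{\lambda_j-\lambda_i}\right|^2.
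$$

The norm of a positive matrix lies between its largest diagonal entry and $K$ times that entry. Hence $\sigma_{\min}(\Gamma)\approx\Lambda^{-2}$.

In problem (c),

$$
\mathrm{Re}\,\Gamma_{ij}=\frac12\int_{-\infty}^\infty e^{-2\gamma|t|}e^{i(E_i-E_j)t}\,dt.
$$

Replacing $e^{-2\gamma|t|}$ by $\operatorname{sech}2\gamma t$ changes the quadratic form by at most a factor of two. The new matrix is $\pi/4\gamma$ times

$$
\operatorname{sech}\frac{\pi(E_i-E_j)}{4\gamma}=\frac{2\sqrt{v_iv_j}}{v_i+v_j},\qquad v_j=e^{\pi E_j/2\gamma}.
$$

By Cauchy's formula, the inverse of this last matrix has diagonal entries $\prod_{i\ne j}\coth^2[\pi(E_j-E_i)/4\gamma]$. Hence $\sigma_{\min}(\mathrm{Re}\,\Gamma)\approx\Lambda_0^{-2}$.

*Part (i).* By (A1) and (8),

$$
\Big|\Delta t\sum_{l\ge0}|u(l\Delta t)|^2-\|u\|^2\Big|\le2\Delta t\,\|u\|\,\|\dot u\|\le\tfrac12\|u\|^2.
$$

For unit $a$, the terms with $l\ge L$ contribute $\lesssim e^{-2L\Delta t/R}$. Since $\log\Lambda_*\lesssim1$, we can fix $c$ in (8) so that this is below a quarter of the relevant smallest Gram eigenvalue. This proves (i) in problems (a) and (b).

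In (c), the rows with $l\le0$ sample the complex conjugate of the function with coefficients $\bar a$. Apply the estimate to both halves and use $a^\dagger\Gamma a+\bar a^\dagger\Gamma\bar a=2a^\dagger(\mathrm{Re}\,\Gamma)a$. Counting $l=0$ twice costs at most a factor of two.

*Part (ii).* Take a lowest unit eigenvector of $\Gamma$, or a real one of $\mathrm{Re}\,\Gamma$ in (c). Then $\|u\|\approx1/\Lambda_*$. If $f$ is real in (a) or (b), the modes are closed under conjugation. One of $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ then has a coefficient vector of norm at least $1/2$, and we replace $u$ by its normalization.

If $\|u\|\le1/4$, subtract $u(0)/K$ from each $a_j$. This preserves the reality conditions and makes $u(0)=0$. By (A1), it changes $a$ by at most $\sqrt2\|u\|$ and changes $u$ by $O_R(\|u\|)$, so we can normalize again.

If $\|u\|>1/4$, then $\Lambda_*\lesssim1$. Any unit vector with zero sum and the required reality property will do, and one exists because $K\ge2$. In either case (A1) bounds $\dot u$. ∎

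## Appendix B: Stability of the recursion

We prove Lemma 2. On the circles $|s-\lambda_j|=1/(3R)$, the resolvent of $A$ has norm at most $3R^3$. For $\|A'-A\|\le1/(6R^3)$, each circle encloses exactly one eigenvalue of $A'$. Contour integration shows that $\Psi$ is holomorphic and $\lesssim1$ there. Cauchy's estimates bound its first two derivatives on a ball of half the radius.

We now bound the inverse of $d\Psi$ at $A$, using the determinantal structure of orthogonal polynomial ensembles [23]. For $I\subseteq\{1,\dots,n\}$, put

$$
m_I=\prod_{j\in I}w_j\prod_{i<j\in I}(\lambda_i-\lambda_j)^2,\qquad D_k=\sum_{|I|=k}m_I.
$$

By Cauchy–Binet, $D_k$ is the $k\times k$ Hankel determinant of the moments. Thus $D_k=\prod_{i<k}\langle p_i^2\rangle\ne0$, and $\beta_k=D_{k+1}D_{k-1}/D_k^2$.

Let $S_k$ consist of the first $k$ rows of $S$. Equation (12) gives $S_{ij}=S_{1j}p_{i-1}(\lambda_j)/(A_{12}\cdots A_{i-1,i})$. Consequently $\pi_I=m_I/D_k$ is the square of the minor of $S_k$ with columns $I$.

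Put $\Pi=S_k^TS_k$. Since $S_kS_k^T$ is the identity, Cauchy–Binet gives

$$
\sum_{|I|=k}\pi_I\prod_{j\in I}(1+x_j)=\det\big(1+\mathrm{diag}(x)\,\Pi\big).
$$

Comparing coefficients yields

$$
\sum_{I\supseteq I'}\pi_I=\det\Pi_{I',I'}. \tag{B1}
$$

No positivity of the $\pi_I$ is needed. As $\|\Pi\|\le R^2$, the right side is $\lesssim1$ whenever $|I'|\le3$. We also have

$$
\alpha_1+\dots+\alpha_k=\sum_j\lambda_j\Pi_{jj}=\sum_{|I|=k}\pi_I\sum_{j\in I}\lambda_j. \tag{B2}
$$

These identities hold near $A$, so we can differentiate them using

$$
d\log m_I=\sum_{j\in I}\frac{dw_j}{w_j}+2\sum_{i<j\in I}\frac{d\lambda_i-d\lambda_j}{\lambda_i-\lambda_j},
$$

$$
d\log D_k=\sum_I\pi_I\,d\log m_I,\qquad d\pi_I=\pi_I\,(d\log m_I-d\log D_k).
$$

Each term in $d\log D_k$, and in the differential of (B2), involves at most three prescribed elements of $I$. There are $O(n^3)$ such terms. By (3) and (B1), both differentials are $\lesssim\max_j(|d\lambda_j|+|dw_j|)$. The same bound follows for $dA_{kk}=d\alpha_k$ and for $dA_{k,k+1}=\tfrac12A_{k,k+1}\,d\log\beta_k$.

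The domain and target of $\Psi$ both have dimension $2n-1$. Hence $d\Psi$ is invertible at $A$, with inverse $\lesssim1$. Together with the bound on second derivatives, the contraction proof of the inverse function theorem gives the stated inverse on a ball of radius $\gtrsim1$. ∎

## Appendix C: Controlled probes

We prove Lemma 3. Let $b_1=\sigma_-^1$, and let $b_k$ be the resonator annihilation operators for $k\ge2$. Free evolution adds no excitations, and each control adds at most one. All operators below change the excitation number by a bounded amount, so all traces are finite sums.

Following Ref. [24], define the superoperators $\mathcal A_l\rho=b_l\rho$ and $\mathcal C_k\rho=[b_k^\dagger,\rho]$. The generator is

$$
\mathcal L\rho=\sum_{k,l}A_{kl}\,\mathcal C_k\mathcal A_l\rho+\mathrm{h.c.}
$$

For $k\ge2$, the canonical commutation relations give

$$
[\mathcal A_k,\mathcal L]=\sum_mA_{km}\mathcal A_m,\qquad [\mathcal L,\mathcal C_k]=\sum_mA_{mk}\mathcal C_m. \tag{C1}
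$$

For $k\ge2$, both $\mathcal A_k$ and $\mathcal C_k$ commute with the controls.

Let $\Phi(t,t')$ be the propagator including controls, and assume first that there are no resets. Let $0\le\Theta\le1$ represent the final event. Put $\Theta(t)=\Phi(T,t)^\dagger\Theta$ and $\ell_t(\cdot)=\mathrm{tr}[\Theta(t)\,\cdot\,]$.

For $k\ge2$, we have $\mathcal A_k\rho(0)=0$ because the resonators start in vacuum. We have $\ell_T\mathcal C_k=0$ because $\Theta$ does not act on them. Solving the linear equations implied by (C1), with these boundary conditions, gives

$$
\begin{aligned}
\mathcal A_k\rho(t)&=A_{12}\int_0^t(e^{B(t-t')})_{k2}\,\Phi(t,t')\mathcal A_1\rho(t')\,dt',\\
\ell_t\mathcal C_k&=A_{12}\int_t^T(e^{B(t''-t)})_{2k}\,\ell_{t''}\mathcal C_1\Phi(t'',t)\,dt''.
\end{aligned}
$$

Insert these into

$$
\partial_\tau p=2\,\mathrm{Re}\int_0^T\sum_{k,l\ge2}(\partial_\tau B_{kl})\,\ell_t\big(\mathcal C_k\mathcal A_l\rho(t)\big)\,dt.
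$$

By Duhamel's formula, the integral over the middle time produces $h(t''-t')$. With $X(t)=[\Theta(t),b_1^\dagger]$, the result is

$$
\partial_\tau p=2\,\mathrm{Re}\iint_{0<t'<t<T}h(t-t')\,\mathrm{tr}\big\{X(t)\,\Phi(t,t')[b_1\rho(t')]\big\}\,dt'\,dt. \tag{C2}
$$

A reset restores both boundary conditions. Its only effect on (C2) is to restrict $t'$ and $t$ to the same interval between resets.

Cauchy–Schwarz, $b_1^\dagger b_1\le1$, and the Kadison–Schwarz inequality $\Phi^\dagger(X)\Phi^\dagger(X)^\dagger\le\Phi^\dagger(XX^\dagger)$ bound the trace in (C2) by $\sqrt{\mathrm{tr}\,\rho(t)X(t)X(t)^\dagger}$. Hence

$$
|\partial_\tau p|\le2\|h\|_{L^1}\sqrt T\,\Big(\int_0^T\mathrm{tr}\,\rho XX^\dagger\,dt\Big)^{1/2}. \tag{C3}
$$

Finally consider $v(t)=\mathrm{tr}\,\rho(t)\Theta(t)^2$. During free evolution,

$$
\dot v=\sum_k2\gamma_k\,\mathrm{tr}\,\rho\,[\Theta(t),b_k]^\dagger[\Theta(t),b_k]\ge2\gamma_1\,\mathrm{tr}\,\rho XX^\dagger.
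$$

By Kadison–Schwarz, $v$ cannot decrease at a control or a reset. Since $v(0)\ge p^2$ and $v(T)\le p$, the integral in (C3) is at most $p(1-p)/2\gamma_1\le1/8\gamma_1$. ∎

## References

[1] J. Zhang and M. Sarovar, Phys. Rev. A **91**, 052121 (2015); arXiv:1503.06918.

[2] J.-N. Juang and R. S. Pappa, J. Guid. Control Dyn. **8**, 620 (1985).

[3] D. Burgarth, K. Maruyama and F. Nori, Phys. Rev. A **79**, 020305(R) (2009); arXiv:0810.2866.

[4] K. Maruyama, D. Burgarth, A. Ishizaki, K. B. Whaley and T. Takui, arXiv:1111.1062.

[5] D. Burgarth and K. Yuasa, arXiv:1401.5240.

[6] A. Sone and P. Cappellaro, arXiv:1609.09446.

[7] Y. Wang, D. Dong, A. Sone, I. R. Petersen, H. Yonezawa and P. Cappellaro, arXiv:1809.02965.

[8] W. Parvaiz, J. Aspman, A. Wodecki, G. Korpas and J. Marecek, arXiv:2501.05270.

[9] S. Chen, J. Cotler and H.-Y. Huang, arXiv:2510.08499.

[10] S. Liu, Z. Xu, A. V. Gorshkov, X. Wu, Y.-X. Wang and Z.-Y. Wei, arXiv:2610.02157.

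[11] I. Arad, Z. Chen, N. Guo, P. Rebentrost and Z. Yu, arXiv:2606.20535.

[12] L. Lewis, E. Tang and J. Wright, arXiv:2606.30358.

[13] J. Mårtensson and H. Hjalmarsson, Automatica **45**, 2512 (2009).

[14] S. Sun, J. Li and Y. Mo, arXiv:2310.11790.

[15] J. Li, Y. Lu, Y. Mo and J. Chen, arXiv:2512.21096.

[16] W. Li, W. Liao and A. Fannjiang, IEEE Trans. Inf. Theory **66**, 4593 (2020).

[17] V. Gorini, A. Kossakowski and E. C. G. Sudarshan, J. Math. Phys. **17**, 821 (1976).

[18] L. Carleson, Amer. J. Math. **80**, 921 (1958).

[19] W. Gautschi, *Orthogonal Polynomials: Computation and Approximation* (Oxford, 2004).

[20] D. Tamascelli, A. Smirne, S. F. Huelga and M. B. Plenio, Phys. Rev. Lett. **120**, 030402 (2018).

[21] R. Demkowicz-Dobrzański, J. Czajkowski and P. Sekatski, Phys. Rev. X **7**, 041009 (2017); K. Wan and R. Lasenby, arXiv:2108.11390.

[22] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).

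[23] W. König, Probab. Surveys **2**, 385 (2005).

[24] T. Prosen and T. H. Seligman, J. Phys. A **43**, 392004 (2010).
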